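# Coherence of Preference-Based Argumentation with Collective Attacks: A Short Proof without Transitivity

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the link between optimal repairs of prioritized knowledge bases and extensions of argumentation frameworks. Its technical core is a theorem of Bienvenu and Bourgaux (2020): in a strongly symmetric framework with collective attacks and transitive preferences, every preferred extension is stable. We give a short, self-contained proof, in which a single pass over the arguments turns any admissible set into a stable extension. The proof does not use transitivity, so it also answers the question those authors left open. As a consequence, Pareto-optimal repairs, stable extensions and preferred extensions coincide for every prioritized knowledge base.

## 1 Introduction

When data contradicts an ontology or a set of constraints, queries are commonly evaluated over its *repairs*, the maximal consistent subsets of the data. If some facts are more trustworthy than others, attention can be restricted to the best repairs. Staworko, Chomicki, and Marcinkowski (2012) defined several ways of doing so from an acyclic priority relation between conflicting facts, one of which yields the *Pareto-optimal* repairs.

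Bienvenu and Bourgaux (2020) connected these repairs to abstract argumentation (Dung 1995). They view facts as arguments and conflicts as collective attacks, which gives a *strongly symmetric* preference-based set-based argumentation framework (PSETAF). The Pareto-optimal repairs are its stable extensions. To show that they are also its preferred extensions, the authors prove their main technical theorem: strongly symmetric PSETAFs with transitive preferences are *coherent*, meaning that all preferred extensions are stable (Theorem 32; we use the numbering of the long version). The proof maintains a three-part invariant on the undefended attacks against a growing set of arguments. They ask whether transitivity can be removed.

Our first contribution is a proof of this theorem that needs no such invariant and no auxiliary lemma. We sort all the arguments once, and then add to a given admissible set each argument that is unattacked when its turn comes. To see that the result is conflict-free, it is enough to look at the last member of a hypothetical conflict.

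Our second contribution comes from the same argument: transitivity is unnecessary. This settles the open question and extends the correspondence with preferred extensions to all prioritized knowledge bases. We also observe that acyclicity, the only remaining condition on preferences, cannot be weakened to asymmetry.

The appendix contains complete proofs, none of which relies on a cited result.

## 2 Preliminaries

We use the definitions of Bienvenu and Bourgaux (2020), which build on those of Dung (1995) and Nielsen and Parsons (2006).

**Frameworks.** A *set-based argumentation framework* (SETAF) consists of a finite set $\mathit{Args}$ of arguments and an attack relation ${\rightsquigarrow}\subseteq(2^{\mathit{Args}}\setminus\{\emptyset\})\times\mathit{Args}$. The arguments attacked by $E\subseteq\mathit{Args}$ form the set
$$E^+=\{\beta\mid S\rightsquigarrow\beta\text{ for some }S\subseteq E\}.$$
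Note that $E\subseteq E'$ implies $E^+\subseteq E'^+$.

**Definition 1 (Extensions).** A set $E\subseteq\mathit{Args}$ is:

- *conflict-free* if $E\cap E^+=\emptyset$;
- *admissible* if it is conflict-free and $S\cap E^+\neq\emptyset$ for every attack $S\rightsquigarrow\beta$ with $\beta\in E$;
- a *preferred extension* if it is an inclusion-maximal admissible set;
- a *stable extension* if $E^+=\mathit{Args}\setminus E$.

The SETAF is *coherent* if all of its preferred extensions are stable.

A stable extension $E$ is always preferred. Indeed, a set that attacks a member of $E$ cannot lie inside $E$, so it meets $E^+$. Thus $E$ is admissible, and no proper superset of $E$ is conflict-free.

**Preferences and symmetry.** Preferences act by cancelling attacks.

**Definition 2 (PSETAF).** A *PSETAF* $(\mathit{Args},\rightsquigarrow,\succ)$ is a SETAF together with an acyclic binary relation $\succ$ on $\mathit{Args}$. We write $S\rightsquigarrow_\succ\alpha$ if $S\rightsquigarrow\alpha$ and there is no $\beta\in S$ with $\alpha\succ\beta$. For a PSETAF, the notation $E^+$ and all notions of Definition 1 refer to the SETAF $(\mathit{Args},\rightsquigarrow_\succ)$.

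**Definition 3 (Strong symmetry).** A SETAF or PSETAF is *strongly symmetric* if every attack $S\rightsquigarrow\beta$ satisfies:

- **(Irr)** $\beta\notin S$;
- **(Symm-2)** $(S\setminus\{\alpha\})\cup\{\beta\}\rightsquigarrow\alpha$ for all $\alpha\in S$.

In other words, $\rightsquigarrow$ is generated by a family of sets $C=S\cup\{\beta\}$, each member of which is attacked by the rest of $C$.

## 3 Coherence of Strongly Symmetric PSETAFs

We start by recalling the known result, then state our strengthening and discuss its hypotheses.

### 3.1 From Admissible Sets to Stable Extensions

**Theorem 4** (Bienvenu and Bourgaux 2020, Theorem 32). *A strongly symmetric PSETAF is coherent whenever its preference relation is transitive.*

We obtain it as a special case of the following.

**Theorem 5.** *In a strongly symmetric PSETAF, every admissible set is contained in a stable extension. In particular, every strongly symmetric PSETAF is coherent.*

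The stable extension is built explicitly. List the arguments so that each one precedes all those to which it is preferred. Start from the admissible set and go through the list, adding every argument that the current set does not attack. This takes polynomial time when the attacks are given as input.

**Example 6.** Let the attacks on $\alpha_1,\dots,\alpha_6$ be generated by the sets
$$\{\alpha_1,\alpha_2\},\quad\{\alpha_2,\alpha_3,\alpha_4\},\quad\{\alpha_4,\alpha_5\},\quad\{\alpha_5,\alpha_6\},\quad\{\alpha_3,\alpha_6\},$$
and let $\succ$ contain only the pairs $\alpha_i\succ\alpha_{i+1}$ for $2\le i\le5$. The attacks that remain are
$$\{\alpha_2,\alpha_3\}\rightsquigarrow_\succ\alpha_4,\qquad\{\alpha_4\}\rightsquigarrow_\succ\alpha_5,\qquad\{\alpha_5\}\rightsquigarrow_\succ\alpha_6,$$
together with the mutual attacks between $\alpha_1$ and $\alpha_2$ and between $\alpha_3$ and $\alpha_6$. Starting from the admissible set $\{\alpha_2\}$, the construction adds $\alpha_3$ and $\alpha_5$ and skips $\alpha_1$, $\alpha_4$ and $\alpha_6$. It returns the stable extension $\{\alpha_2,\alpha_3,\alpha_5\}$.

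The set $\{\alpha_2,\alpha_4,\alpha_6\}$ is stable too, but it ceases to be so if $\succ$ is replaced by its transitive closure, since $\alpha_3$ is then unattacked. Passing to the transitive closure therefore does not reduce Theorem 5 to Theorem 4.

### 3.2 Role of Transitivity and Acyclicity

The original proof of Theorem 4 is also greedy, and we take from it the idea of enlarging the given set in order of preference. At each step, it selects an argument that is $\succ$-maximal *among those that can still be added without conflict*. Without transitivity, this rule overlooks chains of preferences that pass through other arguments.

**Example 7.** Let the attacks be generated by the single set $\{\alpha,\beta,\gamma\}$, with $\alpha\succ\beta$ and $\beta\succ\gamma$ but $\alpha\not\succ\gamma$. Only $\{\alpha,\beta\}\rightsquigarrow_\succ\gamma$ remains, and $\{\beta\}$ is admissible. Both $\alpha$ and $\gamma$ are maximal among the arguments that can be added to $\{\beta\}$. Choosing $\gamma$ leads to $\{\beta,\gamma\}$, which can neither accept nor attack $\alpha$. Our construction orders all three arguments, so it treats $\alpha$ first and returns $\{\alpha,\beta\}$.

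Ordering *all* arguments in advance, including those of the initial set, is what makes the proof short. The last member of any set that generates an attack is then always attacked by the earlier members, whatever the preferences among them.

Such an ordering exists exactly when $\succ$ is acyclic. The next result shows that this is the right hypothesis. In its statement, $\rightsquigarrow_\succ$ is given by the formula of Definition 2 even if $\succ$ has cycles.

**Theorem 8.** *An asymmetric relation $\succ$ on a finite set $\mathit{Args}$ is acyclic iff $(\mathit{Args},\rightsquigarrow_\succ)$ is coherent for every strongly symmetric SETAF $(\mathit{Args},\rightsquigarrow)$.*

## 4 Consequences for Prioritized KBs

We now transfer Theorem 5 to repairs. A *knowledge base* (KB) $\mathcal K=\langle\mathcal T,\mathcal A\rangle$ consists of a first-order theory $\mathcal T$, such as a description logic TBox, and a finite set $\mathcal A$ of facts. A subset of $\mathcal A$ is *consistent* if it has a common model with $\mathcal T$. A *repair* is a maximal consistent subset, and a *conflict* is a minimal inconsistent one. Like Bienvenu and Bourgaux, we assume that conflicts have at least two elements.

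**Definition 9 (Pareto-optimal repair).** A *prioritized KB* $\mathcal K_\succ$ is a KB with an acyclic relation $\succ$ on $\mathcal A$ that only relates facts occurring in a common conflict. A *Pareto improvement* of a repair $R$ is a consistent $B\subseteq\mathcal A$ for which some $\beta\in B\setminus R$ satisfies $\beta\succ\alpha$ for all $\alpha\in R\setminus B$. A repair is *Pareto-optimal* if it has no Pareto improvement.

**Definition 10 (Associated PSETAF).** The PSETAF $F_{\mathcal K,\succ}$ has arguments $\mathcal A$, preference relation $\succ$, and an attack $C\setminus\{\alpha\}\rightsquigarrow\alpha$ for each conflict $C$ and each $\alpha\in C$.

**Theorem 11.** *For every prioritized KB $\mathcal K_\succ$ and every $R\subseteq\mathcal A$, the following are equivalent:*

1. *$R$ is a Pareto-optimal repair of $\mathcal K_\succ$;*
2. *$R$ is a stable extension of $F_{\mathcal K,\succ}$;*
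3. *$R$ is a preferred extension of $F_{\mathcal K,\succ}$.*

The equivalence of (1) and (2) is due to Bienvenu and Bourgaux (2020, Theorem 35), and we reprove it along the same lines for completeness. They obtained (3) when the priority relation is transitive or all conflicts are binary (Theorems 36 and 37). Theorem 11 needs neither assumption.

## 5 Related Work

Coherence was established for symmetric frameworks with binary attacks by Coste-Marquis, Devred, and Marquis (2005), and in the presence of transitive preferences by Amgoud and Vesic (2014). Besides Theorem 4, Bienvenu and Bourgaux (2020) give separate proofs for binary attacks with acyclic preferences (Theorem 22) and for collective attacks without preferences (Theorem 28). Theorem 5 covers all of these cases at once. We know of no other proof of Theorem 4, and of no earlier answer to the question about transitivity. The recent work of Mahmood et al. (2026) relates database repairs to SETAF extensions, but without priorities.

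The greedy method itself is not new. For a prioritized KB and an empty initial set, our construction is a run of the procedure of Staworko, Chomicki, and Marcinkowski (2012) for completion-optimal repairs. What we add is that, with the test "not attacked" and an order on all arguments, it can be started from any admissible set. Extending a partial selection of facts to a Pareto-optimal repair also underlies the SAT encodings of Bienvenu and Bourgaux (2022). For binary conflicts, one of these encodings essentially expresses admissibility. We have not compared our construction with the non-binary variants in the appendix of that paper.

For binary attacks, there are older counterparts in graph theory. Once arcs are reversed, stable extensions are kernels and admissible sets are the semikernels of Neumann-Lara (1971). Duchet (1980) showed that a finite digraph has a kernel if each of its directed cycles contains a symmetric arc. The binary case of Theorem 5 follows by applying this to the arguments that the admissible set neither contains nor attacks. For SETAFs, the analogous step of solving the remaining framework is studied under the name of modularization by Dvořák et al. (2024).

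## 6 Conclusion and Future Work

We have shown that one ordered pass extends any admissible set of a strongly symmetric PSETAF to a stable extension. This simplifies the proof of the coherence theorem of Bienvenu and Bourgaux and removes its transitivity hypothesis.

By Theorems 5 and 11, a set of facts lies in a Pareto-optimal repair exactly when it lies in an admissible set, even for non-binary conflicts and non-transitive priorities. Admissible sets can be much smaller than repairs, so it would be worth testing whether they help in computing or explaining query answers in this general setting.

## A Proofs for Section 3

**Theorem 5.** *In a strongly symmetric PSETAF, every admissible set is contained in a stable extension. In particular, every strongly symmetric PSETAF is coherent.*

*Proof.* As $\succ$ is acyclic, we can list the arguments as $\alpha_1,\dots,\alpha_n$ so that $\alpha_i\succ\alpha_j$ implies $i<j$. Given an admissible set $E_0$, define for $1\le i\le n$
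$$E_i=\begin{cases}E_{i-1}&\text{if }\alpha_i\in E_{i-1}^+,\\ E_{i-1}\cup\{\alpha_i\}&\text{otherwise.}\end{cases}$$
By construction, $E_n$ contains $E_0$ and attacks every argument outside $E_n$. It is therefore stable provided that it is conflict-free. Note also that $E_n\cap E_0^+=\emptyset$, because $E_0$ is conflict-free and no argument attacked by $E_0$ is ever added.

Suppose that $S\rightsquigarrow_\succ\beta$ with $C=S\cup\{\beta\}\subseteq E_n$, and let $\alpha_i$ be the last member of $C$ in the list. Strong symmetry gives $C\setminus\{\alpha_i\}\rightsquigarrow\alpha_i$. Since $\alpha_i$ is preferred to no earlier argument,
$$C\setminus\{\alpha_i\}\rightsquigarrow_\succ\alpha_i.$$
The members of $C\setminus\{\alpha_i\}$ lie in $E_n$ and precede $\alpha_i$, so they already lie in $E_{i-1}$. Hence nothing is added at step $i$, and $\alpha_i\in E_n$ forces $\alpha_i\in E_0$. By admissibility of $E_0$, the attacking set $C\setminus\{\alpha_i\}$ then meets $E_0^+$, contradicting $E_n\cap E_0^+=\emptyset$. Thus $E_n$ is stable.

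Finally, stable extensions are admissible, so if $E_0$ is preferred, then $E_0=E_n$. ∎

**Theorem 8.** *An asymmetric relation $\succ$ on a finite set $\mathit{Args}$ is acyclic iff $(\mathit{Args},\rightsquigarrow_\succ)$ is coherent for every strongly symmetric SETAF $(\mathit{Args},\rightsquigarrow)$.*

*Proof.* ($\Rightarrow$) This is Theorem 5.

($\Leftarrow$) Let $Z$ be the set of arguments on some cycle of $\succ$, and take as attacks $\{\alpha\}\rightsquigarrow\beta$ for all distinct $\alpha,\beta\in Z$. This SETAF is strongly symmetric. By asymmetry, at least one of the two attacks between distinct members of $Z$ remains in $\rightsquigarrow_\succ$, so a conflict-free set has at most one member in $Z$.

Since $Z$ is attacked only from within $Z$, a stable extension would contain exactly one $\beta\in Z$, and $\{\beta\}$ would attack all other members of $Z$. But $\{\beta\}$ does not attack the predecessor $\alpha\succ\beta$ on the cycle. So there is no stable extension. A preferred extension exists, because $\emptyset$ is admissible and $\mathit{Args}$ is finite. The framework is therefore not coherent. ∎

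## B Proofs for Section 4

**Theorem 11.** *For every prioritized KB $\mathcal K_\succ$ and every $R\subseteq\mathcal A$, the following are equivalent: (1) $R$ is a Pareto-optimal repair of $\mathcal K_\succ$; (2) $R$ is a stable extension of $F_{\mathcal K,\succ}$; (3) $R$ is a preferred extension of $F_{\mathcal K,\succ}$.*

*Proof.* The PSETAF $F_{\mathcal K,\succ}$ is strongly symmetric by construction, so (2) and (3) are equivalent by Theorem 5 and the remark after Definition 1. To compare (1) and (2), we make two observations.

First, *a set is consistent iff it is conflict-free*. An attack inside a set yields a conflict inside it. Conversely, by acyclicity, each conflict $C$ has a member $\alpha$ that is preferred to no member of $C$, and then $C\setminus\{\alpha\}\rightsquigarrow_\succ\alpha$.

Second, let $R$ be consistent, let $\beta\in\mathcal A\setminus R$, and put
$$R_\beta=\{\beta\}\cup\{\alpha\in R\mid\beta\not\succ\alpha\}.$$
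Then *$\beta\in R^+$ iff $R_\beta$ is inconsistent*. Indeed, any conflict inside $R_\beta$ contains $\beta$, and a conflict $C$ containing $\beta$ lies inside $R_\beta$ exactly when $C\setminus\{\beta\}\subseteq R$ and $C\setminus\{\beta\}\rightsquigarrow_\succ\beta$.

(1 $\Rightarrow$ 2) A Pareto-optimal repair $R$ is consistent, hence conflict-free. For each $\beta\in\mathcal A\setminus R$, the set $R_\beta$ is inconsistent, as it would otherwise be a Pareto improvement of $R$. Thus $\beta\in R^+$, and $R$ is stable.

(2 $\Rightarrow$ 1) A stable extension $R$ is consistent, and $R_\beta$ is inconsistent for each $\beta\in\mathcal A\setminus R$. Since $R_\beta\subseteq R\cup\{\beta\}$, the set $R$ is a repair. A Pareto improvement witnessed by $\beta$ would contain $R_\beta$ and so be inconsistent. Hence $R$ is Pareto-optimal. ∎
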